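\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Wald}{\mathrm{Wald}}
\newcommand{\Filt}{\mathrm{Filt}}
\newcommand{\cof}{\rightarrowtail}

\title[Segal $K$-theory and Waldhausen categories]{A short proof that Segal $K$-theory factors through Waldhausen categories}
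\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calle and Chan that the Segal $K$-theory of a symmetric monoidal category is naturally the $K$-theory of a Waldhausen category. Our Waldhausen category consists of tuples of objects, with a composition law in which a component vanishes as soon as a tensor factor is lost or repeated. Its $S_\bullet$-construction agrees with Segal's construction in each simplicial degree, up to equivalence of categories.
\end{abstract}

\maketitle

\section{Introduction}

Segal \cite{Segal} assigns a connective spectrum $K^S(\cC)$ to a symmetric monoidal category $\cC$, and Waldhausen \cite{Waldhausen} assigns a connective spectrum $K^W(\cA)$ to a category $\cA$ with cofibrations and weak equivalences. Addition comes from an arbitrary tensor product in the first case and from the coproduct in the second. Calle and Chan found that the second construction nevertheless subsumes the first. The purpose of this note is to give a simpler proof of their result.

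\begin{theorem}[{\cite[Theorem 1.1]{CC}}]\label{thm:intro}
There is a functor $\Gamma$ from small symmetric monoidal categories and strong symmetric monoidal functors to small Waldhausen categories and exact functors, together with a zig-zag of natural stable equivalences between $K^S$ and $K^W\circ\Gamma$.
\end{theorem}

We replace a permutative category $\cC$ by a category $\cW(\cC)$ of tuples of objects. A morphism $(x_1,\dots,x_n)\to(y_1,\dots,y_m)$ sends each $x_i$ either to a formal zero or to a nonempty tensor product of $y_j$'s with distinct indices. Morphisms compose by substitution, as monomials do when every variable squares to zero. Concatenation is then the coproduct, so pushouts along summand inclusions exist for formal reasons.

The proof turns on one observation, Lemma~\ref{lem:split}: a weak equivalence between sums which restricts to a weak equivalence between the first summands is itself a sum. This gives the gluing axiom, and it also identifies $wS_n\cW(\cC)$ with $(w\cW(\cC))^n$. To return to $\cC$ we tensor together the entries of a tuple, which is a strict symmetric monoidal functor.

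As in \cite{CC}, the theorem combines with work of Thomason \cite{Thomason95} to realize all connective spectra.

\begin{corollary}\label{cor:inverse}
There is a functor $E\mapsto\cA_E$ from connective spectra to Waldhausen categories and a natural zig-zag of stable equivalences between $E$ and $K^W(\cA_E)$.
\end{corollary}

\subsection{Related work}
The only earlier argument for Theorem~\ref{thm:intro} that we know is that of \cite{CC}, and we follow its overall plan. The use of tuples mapping into tensor products, the choice of cofibrations and weak equivalences, and the passage through the Segal $K$-theory of the weak equivalences all come from there. The adjunction in Proposition~\ref{prop:tensor} restates their observation that certain comma categories have terminal objects.

What changes is the category, through the rule for zero components, and the way the comparisons are made. Calle and Chan adjoin a terminal unit to $\cC$ (see Remark~\ref{rem:zero}) and take the Grothendieck construction of a pseudofunctor on spans of finite sets. They verify the pushout and gluing axioms for spans and then lift them. Their comparison uses a variant of Waldhausen's theorem on split cofibrations \cite[Proposition 2.16]{MM}, Segal's machine for oplax functors, and group completion of non-unital $E_\infty$-spaces. None of these steps is needed here. We use only the foundational facts in Section~\ref{sec:prelim}, and no result of \cite{CC}.

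Some ingredients are older. Indexing morphisms by subsets and composing by unions goes back to Segal's indexing category \cite{Segal}. Waldhausen categories of tuples whose weak equivalences are subdivisions, and direct analyses of their $S_\bullet$-constructions, appear in Zakharevich's work on scissors congruence \cite{Zak1,Zak2}; see \cite{Kuijper} for a related comparison for squares categories. The end of the proof of Proposition~\ref{prop:tensor} reproves Thomason's observation that a disjoint unit does not change $K$-theory \cite[Lemma A.1]{Thomason82}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the standard facts that we use. All categories whose $K$-theory is taken are small, and homology has integer coefficients.

\subsection{Segal $K$-theory}
Let $\Sym$ denote symmetric monoidal categories with strong symmetric monoidal functors, and let $\Perm$ denote permutative categories with \emph{strict} symmetric monoidal functors. Strictification is a functor $\Sym\to\Perm$, $\cC\mapsto\widehat\cC$, with a symmetric monoidal equivalence $\cC\to\widehat\cC$ natural in $\cC$ (\cite[Proposition 4.2]{May}, \cite[XI.3]{MacLane}). The objects of $\widehat\cC$ are words in the objects of $\cC$; a strong functor acts letterwise on words, and on morphisms by conjugating with its structure isomorphisms. In particular there is a natural stable equivalence $K^S(\cC)\to K^S(\widehat\cC)$.

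Let $(\cC,\otimes,\unit)$ be permutative. For objects $x_1,\dots,x_n$ and a subset $S$ of $\underline n=\{1,\dots,n\}$, put $x_S=\bigotimes_{i\in S}x_i$, with the indices in increasing order. For pairwise disjoint subsets the symmetry gives a \emph{reordering} isomorphism
\[
x_{S_1}\otimes\dots\otimes x_{S_r}\cong x_{S_1\cup\dots\cup S_r},
\]
natural in the $x_i$. By coherence \cite[XI.1]{MacLane}, a composite of tensor products of reorderings depends only on its underlying permutation of indices.

For a finite set $A$, Segal's category $N_A\cC$ consists of systems of objects $(X_S)_{S\subseteq A}$ with $X_\emptyset=\unit$, equipped with unital, associative and symmetric isomorphisms $X_S\otimes X_T\cong X_{S\cup T}$ for disjoint $S,T$. Its morphisms are the compatible families of morphisms. The functor
\begin{equation}\label{eq:segal}
\cC^n\longrightarrow N_{\underline n}\cC,\qquad (x_1,\dots,x_n)\longmapsto(x_S)_S,
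\end{equation}
is an equivalence of categories. The $k$-th space of $K^S(\cC)$ is the realization of the multisimplicial category $(n_1,\dots,n_k)\mapsto N_{\underline{n_1}\times\dots\times\underline{n_k}}\cC$. This spectrum is connective and is an $\Omega$-spectrum from level $1$ on \cite{Segal}. The group completion theorem (\cite[\S4]{Segal}, \cite[Proposition 1]{MS}) gives a natural isomorphism
\begin{equation}\label{eq:gc}
H_*(B\cC)[(\pi_0B\cC)^{-1}]\cong H_*(\Omega^\infty K^S(\cC)).
\end{equation}

\subsection{Waldhausen $K$-theory}
A \emph{Waldhausen category} $\cA$ has a zero object $*$, a subcategory of cofibrations and a subcategory $w\cA$ of weak equivalences, both containing all isomorphisms. Every map out of $*$ must be a cofibration, and cobase changes of cofibrations must exist and be cofibrations. Finally, the \emph{gluing axiom} asks that an objectwise weak equivalence between diagrams $Z\leftarrowtail X\to Y$ induce a weak equivalence on pushouts. Exact functors preserve $*$, both subcategories, and pushouts along cofibrations. We write $\Wald$ for the resulting category.

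Let $w\Filt_n\cA$ be the category of chains of cofibrations $X_1\cof\dots\cof X_n$ and objectwise weak equivalences. An object of Waldhausen's category $wS_n\cA$ is such a chain together with choices of quotients $X_{ij}=X_j/X_i$, where $X_0=*$. Forgetting the choices is an equivalence of categories
\begin{equation}\label{eq:filt}
wS_n\cA\longrightarrow w\Filt_n\cA.
\end{equation}
The $k$-th space of $K^W(\cA)$ is $|wS_\bullet\cdots S_\bullet\cA|$, with $k$ copies of $S_\bullet$. This spectrum too is connective and is an $\Omega$-spectrum from level $1$ on \cite[\S\S1.3, 1.5]{Waldhausen}.

Suppose that coproducts $\vee$ are chosen in $\cA$ so as to make it, and hence $w\cA$, permutative. There is then a standard map of spectra
\[
\kappa\colon K^S(w\cA)\longrightarrow K^W(\cA),
\]
natural for exact functors preserving the chosen coproducts (\cite[\S1.8]{Waldhausen}; see also \cite{BO}). We need only its definition. In a system $(X_S)$, the object $X_S$ is a coproduct of the $X_{\{s\}}$ with $s\in S$. So there are maps $X_S\to X_T$ which include the summands indexed by $S\cap T$ and are zero on the others. At level $k$, the map $\kappa$ restricts a system to the boxes $S=(i_1,j_1]\times\dots\times(i_k,j_k]$, with these maps between them. At level $1$ it is thus given by the functors $\kappa_n\colon N_{\underline n}(w\cA)\to wS_n\cA$ with $\kappa_n(X)_{ij}=X_{\{i+1,\dots,j\}}$.

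\section{Proofs of main results}\label{sec:main}

We prove the following explicit form of Theorem~\ref{thm:intro}. After constructing $\cW(\cC)$, we treat the two arrows in turn.

\begin{theorem}\label{thm:main}
There is a functor $\cW\colon\Perm\to\Wald$ with natural stable equivalences
\[
K^S(\cC)\xleftarrow{\ K^S(t)\ }K^S(w\cW(\cC))\xrightarrow{\ \kappa\ }K^W(\cW(\cC)).
\]
\end{theorem}

\subsection{The Waldhausen category $\cW(\cC)$}
Fix a permutative category $\cC$.

\begin{definition}\label{def:W}
The objects of $\cW=\cW(\cC)$ are the tuples $x=(x_1,\dots,x_n)$ of objects of $\cC$, with $n\geq0$. A morphism $f\colon(x_1,\dots,x_n)\to(y_1,\dots,y_m)$ is a list of $n$ \emph{components}. The $i$-th component is either the symbol $0$, or a nonempty subset $S_i\subseteq\underline m$ together with a morphism $f_i\colon x_i\to y_{S_i}$ of $\cC$. We call $S_i$ its \emph{support}, and set $S_i=\emptyset$ for the component $0$. No condition relates different components.

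Let $g\colon y\to z$ have supports $T_j$. If $S_i$ is nonempty and the sets $T_j$ for $j\in S_i$ are nonempty and pairwise disjoint, then $(gf)_i$ has support $T=\bigcup_{j\in S_i}T_j$ and is the composite
\[
x_i\xrightarrow{\ f_i\ }\bigotimes_{j\in S_i}y_j\xrightarrow{\ \bigotimes g_j\ }\bigotimes_{j\in S_i}z_{T_j}\cong z_T.
\]
In every other case $(gf)_i=0$.
\end{definition}

\begin{lemma}\label{lem:category}
This defines a category. The empty tuple is a zero object, and concatenation $x\vee y$ is a coproduct.
\end{lemma}

\begin{proof}
The components $(\{i\},\id_{x_i})$ form an identity of $x$. For associativity, take $x\xrightarrow{f}y\xrightarrow{g}z\xrightarrow{h}v$ with supports $S_i$, $T_j$, $U_k$. Each of $(h(gf))_i$ and $((hg)f)_i$ is nonzero exactly when
\begin{itemize}
\item $S_i$ and all $T_j$ with $j\in S_i$ are nonempty, and
\item the sets $U_k$, indexed by the pairs $(j,k)$ with $j\in S_i$ and $k\in T_j$, are nonempty and pairwise disjoint.
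\end{itemize}
For $(hg)f$ this is the definition. For $h(gf)$, note that the second condition forces these $T_j$ to be disjoint, since a shared index $k$ would make the nonempty set $U_k$ occur twice. When the conditions hold, naturality and coherence of reorderings show that both components equal
\[
x_i\xrightarrow{\ f_i\ }\bigotimes_{j\in S_i}y_j\xrightarrow{\ \bigotimes g_j\ }\bigotimes_{j\in S_i}\bigotimes_{k\in T_j}z_k\xrightarrow{\ \bigotimes\bigotimes h_k\ }\bigotimes_{j\in S_i}\bigotimes_{k\in T_j}v_{U_k}\cong v_U,
\]
where $U$ is the union of these $U_k$.

A morphism out of the empty tuple has no components, and a morphism into it has all components $0$. So it is a zero object. The inclusions of $x$ and $y$ into $x\vee y$ send each entry to its copy by the identity. Precomposing with them cuts the list of components of a morphism $x\vee y\to z$ in two, which is a bijection $\cW(x\vee y,z)\cong\cW(x,z)\times\cW(y,z)$.
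\end{proof}

\begin{remark}\label{rem:zero}
Suppose that $f_1\colon x_1\to y_1\otimes y_2$ is followed by a morphism which kills $y_2$. Keeping the factor $y_1$ would require a projection $y_1\otimes y_2\to y_1$. In \cite{CC} such projections come from a terminal unit $*$, adjoined without adding morphisms between objects of $\cC$. That step does not apply as written to every $\cC$: the morphism $\id_a\otimes(c\to*)$ goes from $a\otimes c$ to $a$, and the discrete category $(\mathbb N,+)$ has no such morphism for $c=1$. Setting the whole component equal to $0$ removes the need for projections. Doing the same for repeated indices removes the need for spans.
\end{remark}

\begin{definition}
A \emph{cofibration} in $\cW$ is an inclusion $x\to x\vee z$ followed by an isomorphism. A morphism $x\to(y_1,\dots,y_m)$ is a \emph{weak equivalence} if its supports partition $\underline m$, meaning that they are nonempty and pairwise disjoint and have union $\underline m$.
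\end{definition}

Weak equivalences are closed under $\vee$. They are also closed under composition, since merging the blocks of a partition according to a partition of its index set gives a partition.

\begin{lemma}\label{lem:split}
Let $a\colon x\to x'$ and $u\colon x\vee z\to x'\vee z'$ be weak equivalences which commute with the inclusions of $x$ and $x'$. Then $u=a\vee b$ for a unique weak equivalence $b\colon z\to z'$.
\end{lemma}

\begin{proof}
The components of $u$ on the entries of $x$ are those of $a$, so their supports partition the indices of $x'$. The supports of the remaining components therefore partition the indices of $z'$. These components form $b$.
\end{proof}

\begin{proposition}\label{prop:wald}
The category $\cW(\cC)$ is a Waldhausen category, and $\cW$ is a functor $\Perm\to\Wald$.
\end{proposition}

\begin{proof}
Let $f$ and $g$ be inverse isomorphisms, with supports $S_i$ and $T_j$. Since $(gf)_i$ has support $\{i\}$, we have $S_i=\{j\}$ for some $j$ with $T_j=\{i\}$. The same holds with $f$ and $g$ exchanged. So the supports define inverse bijections, and $f$ is a weak equivalence.

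The axioms on cofibrations hold for summand inclusions in any category with a zero object and finite coproducts. Indeed, such maps compose, they include the isomorphisms and the maps out of the zero object, and the cobase change of $x\to x\vee z$ along $x\to y$ is $y\to y\vee z$.

Up to isomorphism, the gluing axiom concerns a commutative diagram
\[
\begin{tikzcd}
x\vee z\ar[d,"u"'] & x\ar[l,tail]\ar[r]\ar[d,"a"] & y\ar[d,"c"]\\
x'\vee z' & x'\ar[l,tail]\ar[r] & y'
\end{tikzcd}
\]
in which the left-pointing maps are the inclusions and $u,a,c$ are weak equivalences. Write $u=a\vee b$ by Lemma~\ref{lem:split}. The induced map on pushouts is the weak equivalence $c\vee b\colon y\vee z\to y'\vee z'$.

A strict symmetric monoidal functor acts on entries and on nonzero components, leaving supports unchanged. This preserves composition, the empty tuple, concatenation with its inclusions, and weak equivalences. It therefore gives an exact functor, and this assignment respects identities and composition.
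\end{proof}

\subsection{Comparing the $K$-theory of $\cW(\cC)$ and $\cC$}
Concatenation makes $\cW$ permutative, so $\kappa$ is defined and is natural in $\cC$.

\begin{proposition}\label{prop:kappa}
The map $\kappa\colon K^S(w\cW)\to K^W(\cW)$ is a stable equivalence.
\end{proposition}

\begin{proof}
Composing $\kappa_n$ with the equivalences \eqref{eq:segal} and \eqref{eq:filt} gives the functor
\[
(w\cW)^n\longrightarrow w\Filt_n\cW,\qquad
(z^1,\dots,z^n)\longmapsto\bigl(z^1\cof z^1\vee z^2\cof\dots\cof z^1\vee\dots\vee z^n\bigr).
\]
It is essentially surjective by the definition of cofibrations. If $(u_1,\dots,u_n)$ is a morphism between the images of two objects, then Lemma~\ref{lem:split} gives $u_r=u_{r-1}\vee b_r$ for unique weak equivalences $b_2,\dots,b_n$. Its unique preimage is thus $(u_1,b_2,\dots,b_n)$, and the functor is fully faithful.

Hence every $\kappa_n$ is an equivalence of categories, and on realizing we see that $\kappa$ is a weak equivalence at level $1$. This suffices, since both spectra are connective and are $\Omega$-spectra from that level on.
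\end{proof}

Define $t\colon w\cW\to\cC$ by $t(x_1,\dots,x_n)=x_1\otimes\dots\otimes x_n$, the empty product being $\unit$. For a weak equivalence $f\colon x\to y$ with supports $S_i$, let $t(f)$ be
\[
t(x)\xrightarrow{\ \bigotimes f_i\ }\bigotimes_i y_{S_i}\cong t(y).
\]
This is a functor by naturality and coherence of reorderings. It takes $\vee$ to $\otimes$ on objects and morphisms, and it takes the symmetry to the symmetry. So $t$ is a morphism of $\Perm$, and it is natural in $\cC\in\Perm$.

\begin{proposition}\label{prop:tensor}
The map $K^S(t)\colon K^S(w\cW)\to K^S(\cC)$ is a stable equivalence.
\end{proposition}

\begin{proof}
The category $w\cW$ is the disjoint union of the empty tuple and the full subcategory $\cV$ of nonempty tuples. For $y\in\cV$, a weak equivalence $(c)\to y$ is by definition a morphism $c\to t(y)$ of $\cC$, and this identification is natural in $c$ and $y$. Thus $t|_{\cV}$ has the left adjoint $c\mapsto(c)$, so $B\cV\to B\cC$ is a homotopy equivalence.

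It follows that the ring map $t_*\colon H_*(Bw\cW)\to H_*(B\cC)$ restricts to a bijection on the ideal $H_*(B\cV)$. In particular it is surjective. Let $e\in\pi_0Bw\cW$ be the class of the one-entry tuple $(\unit)$. If $t_*(r)=0$, then $er$ lies in that ideal and maps to zero, so $er=0$. Hence $t_*$ becomes an isomorphism on inverting $\pi_0Bw\cW$, whose image is all of $\pi_0B\cC$.

By \eqref{eq:gc}, the map $\Omega^\infty K^S(t)$ is a homology isomorphism. The components of a loop space are simple, so it is a weak equivalence. Both spectra are connective, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:intro}]
Propositions~\ref{prop:wald}, \ref{prop:kappa} and~\ref{prop:tensor} prove Theorem~\ref{thm:main}. For $\cC\in\Sym$, put $\Gamma(\cC)=\cW(\widehat\cC)$. Theorem~\ref{thm:intro} is then given by the natural stable equivalences
\[
K^S(\cC)\longrightarrow K^S(\widehat\cC)\longleftarrow K^S(w\Gamma(\cC))\longrightarrow K^W(\Gamma(\cC)).\qedhere
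\]
\end{proof}

\begin{remark}
Calle and Chan also state the result for a symmetric monoidal category $\cC$ with a subcategory $\cC^{\simeq}$ of weak equivalences, which contains the isomorphisms and is closed under $\otimes$ \cite[Theorem 3.1]{CC}. The $K$-theory of such a pair is by definition $K^S(\cC^{\simeq})$. We have nowhere assumed that morphisms are invertible, so the functor $(\cC,\cC^{\simeq})\mapsto\Gamma(\cC^{\simeq})$ gives the factorization for pairs as well.
\end{remark}

\subsection{Inverse Waldhausen $K$-theory}
Thomason \cite[\S5]{Thomason95} constructs a functor $P$ from connective spectra to $\Sym$ and a natural zig-zag of stable equivalences between $E$ and $K^S(P(E))$.

\begin{proof}[Proof of Corollary~\ref{cor:inverse}]
Take $\cA_E=\Gamma(P(E))$ and follow Thomason's zig-zag by that of Theorem~\ref{thm:intro}.
\end{proof}

\end{document}
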